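\documentclass[12pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\prob}{\pi_{\mathrm{rob}}}
\newcommand{\pmin}{\pi_{\min}}
\newcommand{\pfull}{\pi_{\mathrm{full}}}
\DeclareMathOperator{\Cov}{Cov}

\title{\textbf{Buyer-Optimal Learning with Heterogeneous Goods}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study which information is best for a buyer who faces a multiproduct monopolist. With one good, or with exchangeable values, buyer-optimal information makes trade efficient and holds the seller to her lowest possible profit. We determine how far this conclusion extends without symmetry. Our main results are: (i) for every prior, a characterization of the prices at which the seller can be induced to sell all goods, using only scalar signals; (ii) a proof of the conclusion for \emph{two} goods with independent or negatively affiliated values and arbitrary marginals, with a formula for the profit; and (iii) counterexamples for two positively correlated goods and for three or more independent goods. The conclusion therefore holds for all independent priors if and only if there are at most two goods.
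\end{abstract}

\section{Introduction}

This paper asks what a buyer should learn about his values before a monopolist designs a menu for several goods. For one good, \citet{RS} show that the buyer-optimal signal induces trade with probability one and minimizes the seller's profit over all signals. \citet{Du} shows that the seller can secure this profit without knowing the signal. \citet{DR} extend both results to several goods whose values are \emph{exchangeable}, and leave general priors open.

Exchangeability rules out even two independent goods that differ only in scale. It matters because a signal about the sum of exchangeable values moves all posterior means equally, which reduces the problem to one good. Without it, the signal must control how the posterior means move together, and the seller's response solves a multidimensional screening problem.

Our analysis uses \emph{clocks}: scalar signals $T$ with the standard exponential distribution. If $X_i$ is the value of good $i$, a clock defines the cumulative value $I_i(t)=\E[X_i\one_{T\le t}]$. We call the clock \emph{concave} if every $I_i$ is concave. Our first main result (Theorem~\ref{thm:full}) holds for any prior and any number of goods. It shows that the lowest price at which the seller can be induced to sell everything is the minimum of $\sum_i I_i'(0)$ over concave clocks.

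Our second main result (Theorem~\ref{thm:two}) concerns two goods with independent, or more generally negatively affiliated, values. We show that this price is then also the seller's lowest profit and her best guarantee. Hence buyer-optimal learning is efficient, whatever the two marginal distributions. Pure bundling is a best response to the buyer-optimal signal we construct. The guarantee is approached by nested menus of lotteries, and pure bundling can fall short of it.

Our third main result (Theorem~\ref{thm:limits}) shows that neither hypothesis can be dropped. With two positively correlated goods, the buyer can strictly prefer an inefficient outcome to every efficient one. With three independent goods, every efficient outcome can leave the seller strictly more than her lowest profit.

\subsection{Discussion of the Literature}

\paragraph{Buyer learning.}
The closest paper is \citet{DR}. Besides treating exchangeable priors, they show that a seller who maximizes her guarantee may bundle goods that enter the prior symmetrically. We use their reduction in Corollary~\ref{cor:cat}. \citet{PY} study a multiproduct seller and a buyer who chooses what to learn in equilibrium. Here, as in \citet{RS}, the seller observes the signal structure before she moves.

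\paragraph{Robust mechanisms.}
The recursion for prices in Lemma~\ref{lem:saddle}, and the use of ordered signals with exponential weights and local incentive constraints, come from \citet{Du} and \citet{BD21,BD24}. \citet{Carroll} and \citet{CZ} study multiproduct guarantees under other forms of ambiguity. Our new step is to show that, with two negatively affiliated goods, the worst-case signal against nested menus also makes full trade optimal among \emph{all} menus.

\paragraph{Negative dependence.}
That step combines entropic smoothing, which yields logit signals as in \citet{MM}, with a classical covariance inequality for negatively dependent pairs \citep{Lehmann,KR}. All arguments needed are given in the Appendix.

\section{The Structure of Full-Trade Outcomes}

\subsection{Notations and Definitions}

\paragraph{Primitives.}
A seller with zero costs offers $k$ goods to an additive, risk-neutral buyer. His value vector $X$ is nonnegative and bounded. Outside the counterexamples, we choose units so that $X\in[0,1]^k$. We write $|x|=\sum_i x_i$. A \emph{signal} is any random element jointly distributed with $X$. The buyer observes it privately and forms the posterior mean $Y$ of $X$.

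\paragraph{Menus.}
A \emph{menu} is a compact set $M\subset[0,1]^k\times\R$ containing $(0,0)$. The option $(a,s)$ delivers good $i$ with probability $a_i$ and costs $s$. A \emph{choice rule} measurably assigns to each posterior mean $y$ an option that maximizes $a\cdot y-s$. Let $\Pi(Y)$ be the supremum of the expected payment over menus and choice rules.

\paragraph{Outcomes.}
An \emph{outcome} is a signal together with a menu and a choice rule that attain $\Pi(Y)$. It is \emph{buyer-optimal} if no outcome gives the buyer more surplus, and \emph{efficient} if total surplus is $\E|X|$. It has \emph{full trade} if all goods are delivered almost surely. The payment is then a constant $\pi\le|Y|$, so the seller is posting a price for the grand bundle. Full trade implies efficiency, and the converse holds when values are strictly positive.

\paragraph{Three profit levels.}
The \emph{guarantee} of a menu is the infimum of its expected payment over signals and choice rules. Let $\prob$ be the supremum of all guarantees, let $\pmin=\inf_Y\Pi(Y)$, and let $\pfull$ be the infimum of the price over full-trade outcomes. An uninformative signal yields full trade at price $\E|X|$, so
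\begin{equation}\label{eq:chain}
\prob\le\pmin\le\pfull\le\E|X|.
\end{equation}
Buyer surplus never exceeds $\E|X|-\pmin$. The question is whether this bound is attained.

\begin{definition}[Clocks]
A \emph{clock} is a signal $T\ge0$ with $\Prb(T>t)=e^{-t}$. Its cumulative values and its \emph{price} are
\[
I_i(t)=\E[X_i\one_{T\le t}],\qquad P(T)=\sum_{i=1}^k\ \sup_{t>0}\frac{I_i(t)}{t}.
\]
The clock is \emph{concave} if every $I_i$ is concave. In that case $P(T)=\sum_iI_i'(0)$.
\end{definition}

Derivatives are right derivatives throughout.

\subsection{Characterization of Full-Trade Prices}

\begin{theorem}[Full trade]\label{thm:full}
For every $k$ and every prior,
\[
\pfull=\min\{P(T): T\text{ is a concave clock}\}.
\]
A full-trade outcome with price $\pi$ exists if and only if $\pfull\le\pi\le\E|X|$. For each such $\pi$, the signal can be taken to be a concave clock.
\end{theorem}

The proof is in Appendix~\ref{app:full}.

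\paragraph{Interpretation.}
The posterior mean at $T=t$ is $m(t)=e^tI'(t)$. Thus $I_i'(t)=e^{-t}m_i(t)$ is the revenue from charging $m_i(t)$ for good $i$ to all buyers with $T\ge t$. Concavity says that, for each good, excluding early readings of the clock never raises this revenue. The theorem shows that these $k$ one-dimensional conditions account for every full-trade price, although signals and menus may be multidimensional.

\paragraph{Sketch of the proof.}
If the seller finds full trade optimal, she cannot gain by mixing her bundle offer with a small amount of another menu. That other menu may even contain negative quantities, since the mixture remains feasible. Allowing large negative quantities penalizes every increase in $I_i'$, so the worst-case signal against such menus is concave in the limit.

\section{Buyer-Optimal Learning with Two Goods}

\subsection{Efficiency and Robustness}

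The pair $(X_1,X_2)$ is \emph{negatively affiliated} if it has a density $f$ with respect to some product of $\sigma$-finite measures such that
\begin{equation}\label{eq:na}
f(x_1,x_2)f(x_1',x_2')\le f(x_1,x_2')f(x_1',x_2)
\quad\text{whenever }x_1>x_1',\ x_2>x_2'.
\end{equation}
Every independent pair qualifies, with $f=1$. A finite menu is \emph{nested} if its options can be ordered so that the probability of each good is nondecreasing.

\begin{theorem}[Two goods]\label{thm:two}
Suppose that $k=2$ and that values are negatively affiliated. Then
\begin{equation}\label{eq:value}
\prob=\pmin=\pfull=\min_{T\text{ a clock}}P(T),
\end{equation}
and the guarantees of nested menus approach this value. In particular:
\begin{enumerate}
\item[(i)] there is a buyer-optimal outcome in which the grand bundle is always sold at price $\pmin$;
\item[(ii)] every buyer-optimal outcome is efficient and gives the seller $\pmin$.
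\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:two}. The minimum in \eqref{eq:value} is over all clocks, so concavity can be ignored when computing the profit. Taking $X_2=0$ recovers the one-good case.

\paragraph{Sketch of the proof.}
We restrict the seller to menus in which the probability of each good is an increasing concave function of the option's index. The nonzero extreme points of this set of functions have a single kink. Consider the best such menu and its worst-case clock.

Where the allocation of good $1$ has a kink, $I_1(t)/t$ is maximal, so $I_1$ is concave at that point. Where it has no kink, a later reading of the clock is good news about good $2$ only. Under negative affiliation this is bad news about good $1$, so $I_1$ is again concave. What makes the argument work is that concave allocations keep the \emph{posterior} negatively affiliated. The worst-case clock is therefore concave, and Theorem~\ref{thm:full} closes the chain \eqref{eq:chain}.

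\subsection{Applications}

\paragraph{Goods of unequal size.}
Let $X_i=h_iB_i$, where $B_1,B_2$ are independent fair bits and $h_1\ge h_2$. Put $r(c)=\max_{t>0}(c-e^{-t})/t$, so that $r(\frac12)\approx0.187$ and $r(\frac34)\approx0.382$. Then
\[
\pmin=(h_1-h_2)\,r(\tfrac12)+h_2\,r(\tfrac34).
\]

To see this, let $u_i=\sup_t\Prb(B_i=1,T\le t)/t$. Every clock has $u_1\ge r(\frac12)$ and $u_1+u_2\ge r(\frac34)$, because $\Prb(B_1=0)=\frac12$ and $\Prb(B_1=B_2=0)=\frac14$. This gives the lower bound.

Conversely, set $r_1=r(\frac12)$ and $r_2=r(\frac34)-r_1>r_1$. Define a random time $\tilde T$ by letting the states $(0,0),(1,0),(0,1),(1,1)$ contribute to $\{\tilde T\le t\}$ the masses
\[
\tfrac14,\qquad\min\{r_1t,\tfrac14\},\qquad\min\{r_2t,\tfrac14\},\qquad\min\{(r_1t-\tfrac14)^+,\tfrac14\}.
\]
These sum to at least $1-e^{-t}$, so there is a clock $T\ge\tilde T$. It satisfies $u_i\le r_i$.

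For $(h_1,h_2)=(1,\frac12)$, the profit is about $0.285$. The one-good case of \eqref{eq:value}, applied to $X_1+X_2$, shows that pure bundling guarantees only $\frac32r(\frac12)\approx0.280$, even with a random price.

\paragraph{Two categories of goods.}
The result also covers many goods of two kinds.

\begin{corollary}\label{cor:cat}
Suppose the goods form two independent categories, with exchangeable values within each. Then $\prob=\pmin=\pfull$, and claims (i) and (ii) of Theorem~\ref{thm:two} hold.
\end{corollary}

\begin{proof}
Let $Z=(Z_1,Z_2)$ be the category totals, and let $\pi$ be the value \eqref{eq:value} for $Z$. Selling each category as a package gives $\prob\ge\pi$.

Now draw an optimal concave clock for $Z$, conditionally independent of $X$ given $Z$. By exchangeability, each good's cumulative value is an equal share of its category's. The clock is thus concave for $X$ and has price $\pi$. Theorem~\ref{thm:full} and \eqref{eq:chain} give the equalities and a full-trade outcome with buyer surplus $\E|X|-\pmin$.
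\end{proof}

\section{The Limits of Efficiency}

\begin{theorem}[Counterexamples]\label{thm:limits}
The following claims are true.
\begin{enumerate}
\item[(i)] There is a two-good prior under which some inefficient outcome gives the buyer strictly more than every efficient outcome.
\item[(ii)] For every $k\ge3$, there are $k$ independent, bounded, strictly positive values such that $\pmin<\pfull$. No outcome is then both efficient and profit-minimizing.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:limits}.

\paragraph{Interpretation.}
In (i), a large good and a small good have perfectly correlated values. To make the seller supply the small good to everyone, the signal must raise the lowest posterior. This also raises the price of the large good, which costs the buyer more than he gains.

In (ii), two large goods nearly determine the cheapest concave clock. Some of their joint realizations occur both very early and much later, but not in between. Sorting these realizations by the value of a small third good lowers profit. It also creates an upward jump in that good's posterior mean, which a concave clock cannot have.

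\section{Concluding Remarks}

Buyer-optimal learning is efficient and profit-minimizing for all independent priors exactly when there are at most two goods. For every prior, Theorem~\ref{thm:full} identifies the best full-trade outcome for the buyer. We have not characterized the buyer-optimal outcome when $\pmin<\pfull$. In particular, for the priors in Theorem~\ref{thm:limits}(ii), we do not determine whether the buyer gives up efficiency, leaves the seller more than $\pmin$, or both.

\appendix
\begin{center}\Large\textbf{Mathematical Appendix}\end{center}

\section{Preliminaries}

A \emph{signed menu} is a compact subset of $(-\infty,1]^k\times\R$ containing $(0,0)$. Choice rules and guarantees are defined as for menus.

\subsection{An Upper Bound on Profit}

\begin{lemma}\label{lem:upper}
Let the signal be a concave clock with price $P$ and posterior mean $m(t)=e^tI'(t)$. Every signed menu and choice rule earn at most $P$. If they earn at least $P-\eta$, then $|m(t)|\ge P-\eta e^t$ for all $t$.
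\end{lemma}

\begin{proof}
Let $(a(t),s(t))$ be the option chosen at $m(t)$, and put
\[
w(t)=s(t)+(\one-a(t))\cdot m(t),\qquad W(t)=e^{-t}w(t).
\]
Thus $w$ is total value minus buyer utility, and $s\le w\le|m|$. The function $w$ is bounded and right-continuous, because $m$ is and indirect utility is continuous.

Type $t+h$ can choose the option of type $t$. Hence
\[
W(t+h)\le e^{-t-h}s(t)+(\one-a(t))\cdot I'(t+h).
\]
Since $\one-a(t)\ge0$ and $I'(t+h)\le I'(t)$, it follows that
\begin{equation}\label{eq:local}
(1-e^{-h})\,e^{-t}s(t)\le W(t)-W(t+h).
\end{equation}
Integrate over $[t_0,t_1]$, divide by $h$, and let $h\downarrow0$. With $J(t)=\int_t^\infty e^{-z}s(z)\dd z$, we get
\[
J(t_0)-J(t_1)\le W(t_0)-W(t_1),\qquad 0\le t_0\le t_1\le\infty.
\]
In particular $J\le W$, so profit is $J(0)\le|m(0)|=P$.

If $J(0)\ge P-\eta$, taking $t_0=0$ gives $W\le J+\eta$. Then $-J'=e^{-t}s\le W\le J+\eta$ almost everywhere. So $e^t(J(t)+\eta)$ is nondecreasing, and it starts at or above $P$. Therefore $|m(t)|\ge e^tJ(t)\ge P-\eta e^t$.
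\end{proof}

\subsection{An Approximate Saddle Point}

Fix an integer $l\ge2$ and set
\[
\delta=1/l,\qquad N=l^2,\qquad\tau=\log(1+\delta),\qquad Q_n=e^{-n\tau}.
\]
For a clock $T$, let $S=\min\{\lfloor T/\tau\rfloor,N\}$. Its probabilities are $p_n=\delta Q_{n+1}$ for $n<N$ and $p_N=Q_N$. For $n<N$, define
\[
\rho_n=\frac{I((n+1)\tau)-I(n\tau)}{\delta}=Q_{n+1}\,\E[X\mid S=n]\in[0,1]^k.
\]

A \emph{path} is a sequence $a=(a_0,\dots,a_N)$ in $(-\infty,1]^k$ with $a_0=0$. Its slopes are $b_n=(a_{n+1}-a_n)/\delta$ for $n<N$, and $b_N=0$. Put
\[
L_T(a)=\E[b_S\cdot X]=\sum_{n<N}(a_{n+1}-a_n)\cdot\rho_n.
\]

\begin{lemma}\label{lem:saddle}
Let $\mathcal A$ be a nonempty compact convex set of paths. There exist $a\in\mathcal A$, prices $s_0=0,s_1,\dots,s_N$, and a clock $T$ such that:
\begin{enumerate}
\item[(i)] $a$ maximizes $L_T$ on $\mathcal A$;
\item[(ii)] the signed menu $\{(a_n,s_n)\}_{n\le N}$ guarantees at least $L_T(a)-\delta$;
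\item[(iii)] $L_{T'}(a)\ge L_T(a)-\delta$ for every clock $T'$;
\item[(iv)] for some $\varepsilon>0$ and $\kappa\in\R^{N+1}$,
\begin{equation}\label{eq:logit}
\Prb(S=n\mid X=x)=\frac{p_ne^{-(b_n\cdot x+\kappa_n)/\varepsilon}}{Z(x)},
\qquad Z(x)=\sum_{j=0}^Np_je^{-(b_j\cdot x+\kappa_j)/\varepsilon}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varepsilon=\delta/\log(1/\min_np_n)$. Maximize
\[
D(a,\kappa)=-\varepsilon\,\E\log Z(X)
\]
over $a\in\mathcal A$ and $\kappa$ with $\sum_np_n\kappa_n=0$. With $\varphi(x)=\min_n(b_n\cdot x+\kappa_n)$, we have $D\le\E\varphi(X)+\delta$. As $\|\kappa\|\to\infty$ under the constraint, $\min_n\kappa_n\to-\infty$. Hence a maximizer $(a,\kappa)$ exists.

Define $S$ by \eqref{eq:logit}. Then $\partial D/\partial\kappa_n=\Prb(S=n)$. The first-order condition makes these numbers proportional to $p_n$, and so equal to $p_n$. Given $(X,S)$, draw $T$ from the exponential law conditioned on the cell indexed by $S$. This is a clock satisfying (iv). The derivative of $D$ from $a$ toward $a'\in\mathcal A$ is $L_T(a')-L_T(a)$, which proves (i).

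Taking logarithms in \eqref{eq:logit} and then expectations gives
\[
D=L_T(a)+\varepsilon\,\E\sum_n\Prb(S=n\mid X)\log\frac{\Prb(S=n\mid X)}{p_n}\ \ge\ L_T(a).
\]
Thus $\E\varphi(X)\ge L_T(a)-\delta$. For any clock $T'$, we also have $\E\varphi(X)\le\E[b_{S'}\cdot X+\kappa_{S'}]=L_{T'}(a)$. This proves (iii).

Finally, set $s_{n+1}=(1+\delta)s_n-\delta\kappa_n$. Then $Q_{n+1}s_{n+1}=Q_ns_n-p_n\kappa_n$, and summing gives $s_N=\kappa_N\ge\varphi$. If option $n<N$ is optimal at $y$, comparison with option $n+1$ gives
\[
s_n\ge b_n\cdot y+\kappa_n\ge\varphi(y).
\]
As $\varphi$ is concave, every signal yields a payment of at least $\E\varphi(Y)\ge\E\varphi(X)$. This proves (ii).
\end{proof}

\subsection{Passing to the Limit}

\begin{lemma}\label{lem:limit}
For each $l$, let $T^l$ be a clock with associated vectors $\rho^l_n$. Suppose that
\[
U_l=\sum_{i=1}^k\sum_{n=1}^{N-1}(\rho^l_{n,i}-\rho^l_{n-1,i})^+\longrightarrow0.
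\]
Then some concave clock $T$ satisfies $P(T)\le\liminf_l|\rho_0^l|$.
\end{lemma}

\begin{proof}
The laws of $(X,T^l)$ have fixed marginals, so they are tight. Pass to a subsequence along which they converge weakly to the law of some $(X,T)$, and $\rho^l_0\to r$ with $|r|=\liminf_l|\rho_0^l|$. Then $T$ is a clock. Since it has no atoms, $I_i^l\to I_i$ pointwise.

On $[0,N\tau)$, define
\[
\tilde I^l_i(t)=\frac\delta\tau\int_0^t\min_{n\le z/\tau}\rho^l_{n,i}\dd z.
\]
This function is concave and at most $(\delta/\tau)\rho^l_{0,i}\,t$. At a grid point $t$, it differs from $I_i^l$ by at most $(\delta/\tau)tU_l$. Both functions increase by at most $\delta$ on each cell. Since $\delta/\tau\to1$ and $N\tau\to\infty$, we get $\tilde I_i^l\to I_i$ pointwise. So $I_i$ is concave and $I_i(t)\le r_it$.
\end{proof}

\section{Proofs of the Main Theorems}

\subsection{Proof of Theorem~\ref{thm:full}}\label{app:full}

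\textbf{Step 1: signed menus.}
Apply Lemma~\ref{lem:saddle} to the paths with entries in $[-l,1]$. Summation by parts gives
\[
L_T(a)=\sum_{n=1}^{N-1}a_n\cdot(\rho_{n-1}-\rho_n)+a_N\cdot\rho_{N-1}.
\]
Its maximum over these paths is $|\rho_0|+(l+1)U_l$. We obtain a clock $T^l$ and a signed menu $M_l$ that guarantees at least
\[
g_l=|\rho_0^l|+(l+1)U_l-1/l.
\]

\textbf{Step 2: every full-trade price $\pi$ is at least $g_l$.}
Let $\lambda=1/(l+1)$. Replace each $(a,s)\in M_l$ by
\[
\bigl((1-\lambda)\one+\lambda a,\ (1-\lambda)\pi+\lambda s\bigr),
\]
and add $(0,0)$. The result is a menu. Under the signal of the full-trade outcome, $|Y|\ge\pi$. The image of an optimal choice from $M_l$ therefore gives nonnegative utility and is optimal. Since the seller cannot earn more than $\pi$, we have $(1-\lambda)\pi+\lambda g_l\le\pi$.

\textbf{Step 3: the optimal clock.}
Step 2 with $\pi=\E|X|$ shows that $U_l\to0$. Lemma~\ref{lem:limit} gives a concave clock $T^*$ with price $P^*\le\liminf_lg_l$. Under this clock, $M_l$ earns at least $g_l$. Lemma~\ref{lem:upper} then gives $|m(t)|\ge P^*$ for all $t$.

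Every type thus accepts the grand bundle at price $P^*$, and this offer is optimal by Lemma~\ref{lem:upper}. With Step 2, we conclude that $P^*=\pfull$. For any other concave clock $T$, Lemma~\ref{lem:upper} gives $g_l\le P(T)$, and hence $P^*\le P(T)$.

\textbf{Step 4: higher prices.}
Use $T^*$ with probability $\theta$ and an independent exponential variable otherwise. This is a concave clock with posterior mean $\theta m(t)+(1-\theta)\E X$. Its price is $\theta P^*+(1-\theta)\E|X|$, and every type accepts the bundle at that price. Lemma~\ref{lem:upper} shows that the offer is optimal. No price above $\E|X|$ is accepted almost surely. \qed

\subsection{Proof of Theorem~\ref{thm:two}}\label{app:two}

Apply Lemma~\ref{lem:saddle} to the paths whose two coordinates are nondecreasing and concave in $n$. Their slopes satisfy $b_{0,i}\ge\dots\ge b_{N,i}=0$. Let $a$ and $T$ be the resulting path and clock.

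\textbf{Step 1: extreme points.}
Each coordinate of such a path decomposes uniquely as
\[
a_{n,i}=\sum_{j=1}^N\omega_{j,i}\min\{n/j,1\},\qquad
\omega_{j,i}=\delta j\,(b_{j-1,i}-b_{j,i}).
\]
The weights range over $\omega_{j,i}\ge0$ with $\sum_j\omega_{j,i}\le1$. Moreover,
\begin{equation}\label{eq:avg}
L_T(a)=\sum_{i,j}\omega_{j,i}A_{j,i},\qquad
A_{j,i}=\frac1j\sum_{n<j}\rho_{n,i}=\frac{I_i(j\tau)}{j\delta}.
\end{equation}
Let $r_i=\max_jA_{j,i}$. By Lemma~\ref{lem:saddle}(i), $L_T(a)=r_1+r_2\ge|\rho_0|$, and $A_{j,i}=r_i$ whenever $\omega_{j,i}>0$.

\textbf{Step 2: posteriors are negatively affiliated.}
Differentiating the function $Z$ in \eqref{eq:logit} gives
\[
\partial_1\partial_2\log Z(x)=\varepsilon^{-2}\Cov(b_{S,1},b_{S,2}\mid X=x)\ge0,
\]
because both slopes are nonincreasing in $S$. Hence $1/Z$ satisfies \eqref{eq:na}. So does the density of $X$ given $S=n$, which is proportional to $f(x)e^{-b_n\cdot x/\varepsilon}/Z(x)$.

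\textbf{Step 3: $\rho_{j,i}\le\rho_{j-1,i}$ for $1\le j<N$.}
By symmetry, take $i=1$. If $\omega_{j,1}>0$, then $\sum_{n<j}\rho_{n,1}=jr_1$. The neighboring partial sums are at most $(j-1)r_1$ and $(j+1)r_1$. Thus $\rho_{j,1}\le r_1\le\rho_{j-1,1}$.

If $\omega_{j,1}=0$, then $b_{j,1}=b_{j-1,1}$. Let $h$ be the density of $X$ given $S=j-1$. The density given $S=j$ is proportional to $h(x)g(x_2)$, where
\[
g(x_2)=e^{(b_{j-1,2}-b_{j,2})x_2/\varepsilon}
\]
is nondecreasing. Take two independent draws from $h$ and symmetrize in their second coordinates. Integrating against the reference product measure, we get
\begin{align*}
4\Cov_h(X_1,g(X_2))=\iint&(x_1-x_1')\bigl(g(x_2)-g(x_2')\bigr)\\
&\times\bigl[h(x_1,x_2)h(x_1',x_2')-h(x_1,x_2')h(x_1',x_2)\bigr].
\end{align*}
The integrand is nonpositive by Step 2. Therefore $\E[X_1\mid S=j]\le\E[X_1\mid S=j-1]$. Since $Q_{j+1}<Q_j$, the claim follows.

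\textbf{Step 4: conclusion.}
For every $l$, we have found a clock with $U_l=0$ and a nested menu that guarantees at least $|\rho_0^l|-1/l$. Theorem~\ref{thm:full} and Lemma~\ref{lem:limit} give
\[
\pfull\le\liminf_l|\rho_0^l|\le\prob.
\]
With \eqref{eq:chain}, the three profit levels coincide, and nested menus approach them.

For any clock $T'$, formula \eqref{eq:avg} and $\tau\le\delta$ give $L_{T'}(a)\le P(T')$. By Lemma~\ref{lem:saddle}(iii), $P(T')\ge|\rho_0^l|-1/l$ for all $l$. So $P(T')\ge\pfull$, which proves \eqref{eq:value}.

The full-trade outcome at price $\pfull$ gives the buyer $\E|X|-\pmin$. Every outcome has total surplus at most $\E|X|$ and profit at least $\pmin$. Claims (i) and (ii) follow. \qed

\subsection{Proof of Theorem~\ref{thm:limits}}\label{app:limits}

\subsubsection{Two Correlated Goods}

Let $X$ equal $(50,1)$ or $(90,9)$ with equal probability.

Under full information, suppose the low type chooses $(a,s)$. Then $s\le50a_1+a_2$, and the high type pays at most $s+90(1-a_1)+9(1-a_2)$. Profit is at most
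\[
49.5+5a_1-3.5a_2\le54.5.
\]
Separate prices $50$ and $9$ attain this bound. This outcome is inefficient and gives the buyer $20$.

Now consider an efficient outcome, which must have full trade. Write $Y=(50+40z,\,1+8z)$, where $z$ is the posterior probability of the high state. Let $z_0$ be the essential infimum of $z$. The bundle price is $51+48z_0$.

The seller could instead price the goods at $50+40z_0$ and $y$. Hence $y\,\Prb(Y_2\ge y)\le y_0:=1+8z_0$ for all $y$. Integrating gives
\[
5=\E Y_2\le y_0\bigl(1+\log(9/y_0)\bigr).
\]
The right side increases on $(0,9]$ and is below $5$ at $y_0=1.8$. So $z_0>0.1$, and the buyer gets less than $75-55.8=19.2$. \qed

\subsubsection{Three Independent Goods}

Fix $\beta=10^{-4}$ and take $\alpha>0$ small; asymptotic notation refers to $\alpha\to0$. Let
\[
(t_0,t_1,t_2,t_3,t_4,t_5)=(0,\ \alpha,\ \beta,\ \beta+8\alpha,\ \beta+16\alpha,\ \infty),
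\]
and define the blocks $C_j=[t_{j-1},t_j)$. For $j\le4$, put $v_j=e^{t_j}$. For $1\le j\le 4$, put $\sigma_j(t)=(v_j-e^t)/(v_j-v_{j-1})$ on $C_j$, which decreases from $1$ to $0$.

Let $\ell(t)=1-(1-300\alpha)e^t$, so that $0<\ell\le300\alpha$ on $C_1$. Define
\[
q_1=\int_{C_1}2\ell(1-\sigma_1)e^{-t}\dd t,\qquad
q_3=\int_{C_1}2\ell\sigma_1e^{-t}\dd t,\qquad
d=\int_{C_4}\sigma_4e^{-t}\dd t.
\]
Since $1-\sigma_1(t)\le t/\alpha$, we have $q_1\le300\alpha^2$. Also $q_3\le(300+o(1))\alpha^2$ and $d=(4e^{-\beta}+o(1))\alpha$, so $q_3/d\le76\alpha$.

We construct the prior together with a clock $T^0$.

\textbf{Step 1: the first two values.}
The value $X_2$ is either $H=v_1$ or $L=2-v_1$. Given $T^0=t\in C_1$, draw $(X_1,X_2)$ as follows:
\[
\begin{array}{c|c}
(X_1,X_2)&\text{probability}\\\hline
(v_3,L)&2\ell\sigma_1\\
(v_1,H)&2\ell(1-\sigma_1)\\
(\text{a draw from }K,\ L)&(\frac12-2\ell)\sigma_1\\
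(x(t),H)&\gamma:=1-\frac12\sigma_1-2\ell(1-\sigma_1)
\end{array}
\]
The law $K$ and the function $x(t)$ are specified below. On the other blocks:
\begin{itemize}
\item On $C_2$, $X_2=H$, and $X_1$ is $v_1$ with probability $\sigma_2$ and $v_2$ otherwise.
\item On $C_3$, $(X_1,X_2)=(e^t,H)$.
\item On $C_4$, $X_1$ is $v_3$ with probability $\sigma_4$ and $v_4$ otherwise. Then $X_2=L$ with probability $p'$ if $X_1=v_3$, and with probability $p$ if $X_1=v_4$.
\item On $C_5$, $X_1=\min\{e^t,2\}$, and $X_2=L$ with probability $p$.
\end{itemize}

Let $\bar x=(t_3-v_3q_3)/(1-e^{-t_3}-q_3)$, which tends to $\beta/(1-e^{-\beta})\in(1,e^\beta)$. Define $x(t)$ by
\[
\gamma\,(v_1-x(t))=\sigma_1\bigl[(v_1-1)+2\ell(v_3-v_1)+(\tfrac12-2\ell)(\bar x-v_1)\bigr].
\]
For small $\alpha$, we have $\frac12<x(t)<v_1$ on $C_1$. If the draw from $K$ is replaced by $\bar x$, this equation makes the conditional mean of $X_1$ equal to $e^t$ on $C_1$, as it is on $C_2\cup C_3$.

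Let $K$ be the law of $X_1$ given $\{X_2=H,\,T^0<t_3\}$, which is already determined. Integrating the conditional means over $[0,t_3)$ shows that $K$ has mean $\bar x$. Finally, set
\[
p=\Prb(X_2=L\mid X_1<v_3)=\frac{(1+o(1))\,\alpha}{4(1-e^{-\beta})},
\qquad p'=p-(1-p)\frac{q_3}{d}.
\]
For small $\alpha$, we have $2000\alpha\le p<1$, and so $q_3/d\le p'\le p$.

On $\{X_1<v_3\}$, the law of $X_1$ is $K$ for both values of $X_2$. On $\{X_1=v_3\}$, the probability of $L$ is $(q_3+p'd)/(q_3+d)=p$. Given any $X_1>v_3$, it is $p$ as well. Hence $X_1$ and $X_2$ are independent.

The posterior mean of $X_1$ is $\min\{e^t,2\}$. That of $X_2$ is $e^t$ on $C_1$ and nonincreasing from $H$ afterwards. Thus $I_1$ and $I_2$ are concave with initial slope $1$.

\textbf{Step 2: the third value.}
Let $X_3\in\{\frac12,\frac32\}$ have conditional mean $1+\xi/2$ given $(T^0,X_1,X_2)$, where
\[
\xi=\begin{cases}
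-1&\text{in states }(v_3,L)\text{ and }(v_1,H),\text{ on }C_1,\\
q_3/(p'd)&\text{in state }(v_3,L),\text{ on }C_4,\\
-2\ell/\sigma_2&\text{in state }(v_1,H),\text{ on }[t_1,t^*),\\
0&\text{otherwise.}
\end{cases}
\]
Here $t^*>t_1$ solves $q_1+\int_{t_1}^{t^*}2\ell e^{-t}\dd t=0$. Since $\ell e^{-t}=e^{-t}-1+300\alpha$, we have $t^*=O(\alpha)$ and $\ell(t^*)<0$. For small $\alpha$, it follows that $t^*<t_2$ and $|\xi|\le1$. Fix such an $\alpha$ from now on.

By construction, $\E[\xi\mid X_1,X_2]=0$. So the three values are independent, and $\E X_3=1$.

The slope $I_3'$ equals $1-300\alpha$ on $[0,t^*)$, equals $e^{-t}(1+\sigma_4q_3/(2d))$ on $C_4$, and equals $e^{-t}$ elsewhere. It is nonincreasing except for one upward jump, at $t_3$, of size at most $38\alpha$.

Take the prior $(X_1,cX_2,\eta X_3)$, with $c,\eta>0$ chosen below. For a menu, $\one-a\le\one$. So under $T^0$, inequality \eqref{eq:local} holds after adding $38\alpha\eta\,\one_{t<t_3\le t+h}$ to its right side. Integrating as in Lemma~\ref{lem:upper} gives
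\begin{equation}\label{eq:low}
\pmin\le1+c+\eta(1-262\alpha).
\end{equation}

\textbf{Step 3: clocks that are cheapest for the first two goods.}
We keep writing $I_i$ for the cumulative values of the unscaled $X_i$. For any clock $T$, the first two goods contribute to its price at least
\[
\Lambda(T)=\sum_{j=1}^4\frac{I_1(t_j)}{4t_j}+c\,\frac{I_2(t_1)}{t_1},
\qquad\text{and}\qquad\Lambda(T^0)=1+c.
\]
Up to a constant independent of $T$, $\Lambda(T)$ is the expectation of
\[
\sum_{j=1}^4\frac{X_1-v_j}{4t_j}\one_{T<t_j}-c'\,\one_{X_2=L,\ T<t_1},
\qquad c'=\frac{c(H-L)}{t_1}.
\]
Choose $c$ so that $c'=\sum_{j=1}^4(v_3-v_j)^+/(4t_j)$.

Minimize this expression over blocks, state by state. If $X_2=H$ or $X_1>v_3$, the minimizers are the blocks $C_j$ with $v_{j-1}\le X_1\le v_j$, omitting the lower bound for $j=1$ and the upper bound for $j=5$. If $X_2=L$ and $X_1<v_3$, the only minimizer is $C_1$. In state $(v_3,L)$, the minimizers are $C_1,C_3,C_4$. The clock $T^0$ uses only minimizers, so $\Lambda(T)\ge1+c$ for every clock.

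Suppose $\Lambda(T)=1+c$, so that $T$ also uses only minimizers. The states whose only minimizer is $C_3$ have total probability $\Prb(T\in C_3)$, and the same holds for $C_5$. These two blocks therefore contain exactly those states. It follows that $C_2$ contains all of state $(v_2,H)$ and, to have the right probability, all but mass $q_1$ of state $(v_1,H)$.

Thus $\{T\in C_3\}$ is determined by $(X_1,X_2)$. The event $\{T\in C_1\cup C_4\}$ is the disjoint union of an event determined by $(X_1,X_2)$ and an event of probability $q_1$. By independence and $X_3\ge\frac12$,
\[
\E[X_3\one_{T\in C_3}]=\Prb(T\in C_3),\qquad
\E[X_3\one_{T\in C_1\cup C_4}]\ge\Prb(T\in C_1\cup C_4)-\tfrac12q_1.
\]
If $T$ is also concave, then $\E[X_3\one_{T\in C_4}]\le\Prb(T\in C_3)$, since $C_3$ and $C_4$ have equal length. Using $\Prb(T\in C_3)-\Prb(T\in C_4)\le64\alpha^2$, we obtain
\begin{equation}\label{eq:high}
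I_3(\alpha)\ge\alpha-\tfrac12\alpha^2-64\alpha^2-150\alpha^2>\alpha(1-215\alpha).
\end{equation}

\textbf{Step 4: conclusion.}
Suppose that $\pfull=\pmin$ along a sequence $\eta\downarrow0$. By Theorem~\ref{thm:full} and \eqref{eq:low}, there are concave clocks $T^\eta$ with
\[
\Lambda(T^\eta)+\eta\,I_3^\eta(\alpha)/\alpha\le1+c+\eta(1-262\alpha).
\]
Since $\Lambda\ge1+c$, we get $\Lambda(T^\eta)\to1+c$ and $I_3^\eta(\alpha)\le\alpha(1-262\alpha)$. Take a weak limit of the laws of $(X_1,X_2,X_3,T^\eta)$. As in Lemma~\ref{lem:limit}, cumulative values converge pointwise. The limit is a concave clock with $\Lambda=1+c$ that contradicts \eqref{eq:high}. Hence $\pmin<\pfull$ for all small $\eta$.

For $k>3$, add goods of constant value $1$. Each has the concave cumulative value $1-e^{-t}$ under every clock. It therefore raises both $\pfull$ and the bound \eqref{eq:low} by exactly $1$. \qed

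\end{document}
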